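# How many nodes identify a stochastic block model?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allman, Matias and Rhodes asked for the least $n$ such that the distribution of an $n$-node sample determines a stochastic block model with $Q$ classes. For generic parameters the best known bound was $2Q$. We show that the answer is $(2+o(1))\sqrt{\log_2Q}$, and for all large $Q$ we determine it to within two nodes. For arbitrary parameters the best known bound was $4Q^2-Q$. We reduce this to $O(Q^{7/4}\log^2Q)$ and show that no linear bound holds.

## 1. Introduction

A block model with $Q\ge2$ classes has parameter $\theta=(\pi,P)$, where $\pi$ is a positive probability vector on $[Q]$ and $P\in[0,1]^{Q\times Q}$ is symmetric. In the random graph $G_n$, the $n$ nodes receive independent classes with law $\pi$. Given the classes, nodes of classes $a,b$ are joined independently with probability $P_{ab}$.

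By inclusion–exclusion, knowing the law of $G_n$ is equivalent to knowing the densities
$$t_F(\theta)=\sum_{\phi:V(F)\to[Q]}\ \prod_{v\in V(F)}\pi_{\phi(v)}\prod_{vw\in E(F)}P_{\phi(v)\phi(w)}\tag{1}$$
of all simple graphs $F$ with at most $n$ vertices. The same holds, with integrals in place of sums, for a *graphon*, that is, a symmetric measurable $W:[0,1]^2\to[0,1]$.

Allman, Matias and Rhodes [1] asked for the minimal $n$ such that the law of $G_n$ determines the whole model. There are three natural versions of this question. Throughout, "generic" means outside a proper algebraic subset.

- $n_{\rm loc}(Q)$ is the least $n$ for which the map from $\theta$ to the law of $G_n$ has injective differential at generic $\theta$.
- $n_{\rm gen}(Q)$ is the least $n$ for which the law of $G_n$ determines a generic $\theta$, up to relabelling, among all $Q$-class parameters.
- $n_{\rm all}(Q)$ is the least $n$ that forces every $Q$-class model. Here $n$ *forces* $\theta$ if every graphon with the same law of $G_n$ as $\theta$ has the same densities as $\theta$ for all $F$.

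**Previous results.** The bound of [1] is $n_{\rm gen}\le(1+o(1))Q^4/16$. Celisse, Daudin and Pierre [7] improved it to $2Q$; see [3, 9] for related moment methods.

Lovász and Sós [12] proved $n_{\rm all}\le(10Q)^Q+Q$, and Lovász [11, Theorem 5.33] improved this to $4(2Q+3)^8$. Grzesik, Král' and Pikhurko [8] proved $n_{\rm all}\le4Q^2-Q$. They also showed that $2Q+1$ nodes force a model whose classes have distinct expected degrees.

To my knowledge, $2Q$ and $4Q^2-Q$ were the best upper bounds, and only linear lower bounds on $n_{\rm all}$ were known.

**New results.** Let $g_n$ be the number of unlabelled graphs on $n$ vertices. The law of $G_n$ has at most $g_n-1$ degrees of freedom, and the model has $Q(Q+3)/2-1$ parameters. Counting therefore gives the threshold
$$n_0(Q)=\min\{n:\ g_n\ge Q(Q+3)/2\}=2\sqrt{\log_2Q}+O(\log\log Q).$$
For generic parameters this count is essentially the only obstruction.

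**Theorem 1.**

(a) *For every $Q\ge2$, we have $n_0\le n_{\rm loc}\le n_{\rm gen}\le n_{\rm loc}+1$.*

(b) *For every $\varepsilon>0$ and all sufficiently large $n$, if $Q(Q+3)/2\le(1-\varepsilon)g_n$ then $n_{\rm loc}(Q)\le n$.*

(c) *A generic $Q$-class model is forced, among all graphons, by $4n_{\rm loc}(Q)$ nodes.*

Since $g_{n+1}/g_n\to\infty$, it follows that
$$n_0(Q)\le n_{\rm gen}(Q)\le n_0(Q)+2\qquad\text{for all large }Q.$$
Moreover, $n_{\rm loc}=n_0$ and $n_{\rm gen}\le n_0+1$ for a set of $Q$ of natural density one, because the exceptions lie in intervals $[(1-o(1))\sqrt{2g_n},\sqrt{2g_n}]$.

**Theorem 2.** *There are constants $c,C>0$ such that, for all large $Q$,*
$$c\,Q\Big(\frac{\log Q}{\log\log Q}\Big)^2\le n_{\rm all}(Q)\le C\,Q^{7/4}\log^2Q .$$
*The lower bound is witnessed by two $Q$-class models.*

The exact value of $n_{\rm gen}$ and the order of growth of $n_{\rm all}$ remain open.

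**Facts used.** We use that $g_n\sim2^{\binom n2}/n!$ and that almost every labelled graph is 3-connected [4].

We also use a theorem of Babai, Erdős and Selkow [2]. Put $\ell=\lfloor3\log_2n\rfloor$. Call a graph on $[n]$ *canonical* if $\deg1>\dots>\deg\ell>\deg j$ for all $j>\ell$, and the sets $N(j)\cap[\ell]$, $j=\ell+1,\dots,n$, increase strictly in lexicographic order. Their theorem says that almost every labelled graph is isomorphic to a canonical one.

Isomorphic canonical graphs are equal. Hence there are $(1-o(1))g_n$ canonical graphs, and all but $o(g_n)$ of them are 3-connected.

## 2. From local to global with one more node

We prove Theorem 1(a). In this section and the next, we drop the constraints on $\theta$ and treat its $d=Q(Q+3)/2$ entries as independent variables.

Let $J_n$ be the Jacobian of the densities of graphs with at most $n$ vertices. It has one row per graph and one column per variable. Since $t_{K_1}=\sum\pi_a$ and each $t_F$ is homogeneous in $\pi$, we have $n\ge n_{\rm loc}$ exactly when $J_n$ has generic rank $d$.

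Adding an isolated vertex multiplies a density by $t_{K_1}$, so the generic rank is at most $g_n$. This gives $n_0\le n_{\rm loc}$. The constant rank theorem gives $n_{\rm loc}\le n_{\rm gen}$.

Now let $n=n_{\rm loc}\ge2$. Let $\mathbb L=\mathbb R(\pi,P)$, and let $\mathbb K_j$ be the subfield generated over $\mathbb R$ by the densities of graphs with at most $j$ vertices. By the Jacobian criterion, $\mathbb L$ is algebraic over $\mathbb K_n$. We show that
$$\mathbb K_{n+1}=\mathbb L^{S_Q}.\tag{2}$$

Put $\delta_a=\sum_bP_{ab}\pi_b$, and define derivations of $\mathbb L$ by
$$\xi_1\pi_a=\pi_a\delta_a,\quad\xi_1P_{ab}=0,\qquad\xi_2\pi_a=0,\quad\xi_2P_{ab}=P_{ab}(\delta_a+\delta_b).$$
Let $F^v$ be $F$ with a pendant vertex added at $v$. Then
$$\xi_1t_F=\sum_vt_{F^v},\qquad\xi_2t_F=\sum_v\deg(v)\,t_{F^v}.$$
So $\xi_i\mathbb K_n\subseteq\mathbb K_{n+1}$.

It follows that *every field $\mathbb E$ between $\mathbb K_{n+1}$ and $\mathbb L$ is stable under $\xi_1$ and $\xi_2$*. Indeed, if $y\in\mathbb E$ has minimal polynomial $p(X)=\sum c_jX^j$ over $\mathbb K_n$, then
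$$\xi_iy=-\frac{\sum_j(\xi_ic_j)y^j}{p'(y)}\in\mathbb E .$$

Put $\xi=\xi_2-\xi_1$. Then $\xi\pi_a=-\pi_a\delta_a$, $\xi(P_{ab}\pi_b)=\delta_aP_{ab}\pi_b$ and $\xi\delta_a=\delta_a^2$. The star densities $m_k=\sum_a\pi_a\delta_a^k$ therefore satisfy
$$\xi m_k=(k-1)m_{k+1}.$$
Since $m_0,m_1,m_2\in\mathbb K_3$, all $m_k$ lie in $\mathbb K_{n+1}$.

As in [7], the coefficients of $\prod_a(X-\delta_a)$ solve a linear system over $\mathbb K_{n+1}$ with matrix $(m_{i+j})_{0\le i,j<Q}$. Its determinant is $\prod_a\pi_a\prod_{a<b}(\delta_a-\delta_b)^2\ne0$. So $\mathbb E=\mathbb K_{n+1}(\delta_1,\dots,\delta_Q)$ has degree at most $Q!$ over $\mathbb K_{n+1}$. Inverting a Vandermonde matrix shows that $\mathbb E$ contains every $\pi_a$.

The elements $r_{a,k}=\sum_bP_{ab}\pi_b\delta_b^k$ satisfy
$$r_{a,0}=\delta_a,\qquad r_{a,1}=\xi_1\delta_a,\qquad\xi r_{a,k}=\delta_ar_{a,k}+k\,r_{a,k+1}.$$
Hence they all lie in $\mathbb E$, and another Vandermonde inversion gives $P_{ab}\in\mathbb E$. Thus $[\mathbb L:\mathbb K_{n+1}]\le Q!=[\mathbb L:\mathbb L^{S_Q}]$. Since $\mathbb K_{n+1}\subseteq\mathbb L^{S_Q}$, this proves (2).

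Take finitely many invariant polynomials that separate the $S_Q$-orbits. By (2) they are rational functions of the densities on at most $n+1$ vertices. Wherever the denominators are nonzero, those densities determine the orbit of $\theta$. This property is unchanged by rescaling $\pi$, so it holds generically on $\sum\pi_a=1$. ∎

## 3. The rank of the Jacobian

We prove Theorem 1(b) and (c). We repeatedly use that the generic rank of a polynomial matrix is at least its rank at any complex point. Auxiliary models may therefore have complex entries and classes of weight zero.

### 3.1 Rooted graphs

We use the standard algebra of rooted graphs [11]. Let $\mathcal R_k$ be the space of formal linear combinations of simple graphs with one root and at most $k$ other vertices. The value $f(a)$ of a rooted graph is the sum (1), restricted to maps that send the root to $a$, with the root's factor $\pi_a$ omitted.

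Gluing roots multiplies values. Attaching a new root to the old one gives $Af\in\mathcal R_{k+1}$, with $Af(a)=\sum_bP_{ab}\pi_bf(b)$. The sum $\langle f\rangle=\sum_a\pi_af(a)$ is a combination of densities on at most $k+1$ vertices.

Replacing the root's row of $P$ by a vector $u$ gives a polynomial $f(u)$. This is the value of $f$ at a new class of weight zero with connection vector $u$.

**Lemma 3.** *The following hold for a generic model with $m$ classes.*

(a) *If $m\ge k2^k$, the polynomials $f(u)$, $f\in\mathcal R_k$, span a space of dimension at least $g_k$.*

(b) *If $k$ is large and $m\le2^{k^2/4}$, every function on the classes is given by an element of $\mathcal R_k$, and $J_{6k+2}$ has full column rank.*

*Proof.* (a) Take classes $(i,N)$ of weight 1, where $i\in[k]$ and $N\subseteq[k]$, and pad with classes of weight zero. Connect $(i,N)$ to $(j,N')$ with value 1 if $j\in N$ and $i\in N'$, and with value 0 otherwise.

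For a graph $F$ on $[k]$, let $f_F$ be $F$ together with a root adjacent to all its vertices. For a graph $G$ on $[k]$, the coefficient of $\prod_iu_{(i,N_G(i))}$ in $f_F(u)$ counts the bijective homomorphisms $F\to G$. When isomorphism classes are ordered by number of edges, these counts form a triangular matrix with nonzero diagonal.

(b) We prove the first claim by induction on $m$. The case $m=1$ is trivial. Suppose the claim holds for some $m<2^{k^2/4}$.

The polynomials $f(u)$, $f\in\mathcal R_k$, span more than $m$ dimensions. For $m\le k$, use the powers $(A1)^j$, $0\le j\le k$. For $m>k$, apply (a) with $j=\lceil2\sqrt{\log_2m}\rceil\le k$, which satisfies $j2^j\le m<g_j$ because $m$ is large.

So some $f\in\mathcal R_k$ vanishes on all $m$ classes but has $f(u)\ne0$ for some $u$. Adding $u$ as a class of weight zero proves the claim for $m+1$.

For the second claim, choose $e_a\in\mathcal R_k$ whose values at the given parameter are the indicator of class $a$. Put $\tilde e_a=3e_a^2-2e_a^3$. It has the same values, and these values have zero differential with respect to $\theta$ at the given parameter. Hence at that parameter
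$$d\langle\tilde e_a\rangle=d\pi_a,\qquad d\langle\tilde e_aA\tilde e_b\rangle=d(\pi_a\pi_bP_{ab}).$$
These differentials span the cotangent space, and the graphs involved have at most $6k+2$ vertices. ∎

### 3.2 A small core and many light classes

Let $n$ be large, and put
$$m=\lceil2^{n^{9/5}}\rceil,\qquad k=\lfloor n/20\rfloor .$$
Then $n2^n\le m\le2^{k^2/4}$ and $m<g_k$. Lemma 3(b) proves Theorem 1(b) when $Q\le m$.

For larger $Q$, consider a model with $m$ *core* classes and $s$ *light* classes. Divide the column of $J_n$ belonging to $P_{ab}$ by $\pi_a\pi_b$. The entries remain polynomials, also when $a=b$. Now set all light weights to zero.

Write $C$ for the core parameters, and $u_a\in\mathbb C^m$ for the connections of the light class $a$ to the core. There are three kinds of columns:

- The *core columns* depend only on $C$.
- Each light class $a$ has $m+2$ *vertex columns*, belonging to $\pi_a$, to $P_{ac}$ for $c$ in the core, and to $P_{aa}$. They depend only on $C$ and $u_a$.
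- Each pair of distinct light classes $a,b$ has a *pair column*, belonging to $P_{ab}$. It depends only on $C,u_a,u_b$.

The entry of a pair column in row $F$ is
$$\Phi_F(a,b)=\sum_{(v,v'):\,vv'\in E(F)}\ \sum_\phi\ \prod_{w\ne v,v'}\pi_{\phi(w)}\prod_{ww'\in E(F)\setminus\{vv'\}}P_{\phi(w)\phi(w')},\tag{3}$$
where $\phi(v)=a$, $\phi(v')=b$, and $\phi$ sends all other vertices to the core.

**Lemma 4.** *If $s\le2^{n^2/4}$, the core and vertex columns are independent for generic $C,u_1,\dots,u_s$.*

**Lemma 5.** *For some $s\sim\sqrt{2g_n}$, the pair columns have generic rank $(1-o(1))\binom s2$.*

*Proof of Theorem 1(b).* Take $s$ from Lemma 5 and put $s_0=Q-m$. Then $s_0\le(1-\varepsilon/3)s$, $s\le2^{n^2/4}$ and $m=o(s)$. It suffices to show that, with $s_0$ light classes, all columns are generically independent.

Suppose they satisfy a linear relation whose coefficients are rational in $C,u_1,\dots,u_{s_0}$. By Lemma 4 it involves a pair column. By symmetry we may take this to be the column of $\{s_0-1,s_0\}$.

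Now use $s$ light classes. For any $s_0-1\le a<b\le s$, substitute $u_a,u_b$ for $u_{s_0-1},u_{s_0}$ in the relation. This expresses the column of $\{a,b\}$ through core columns, vertex columns, and columns of pairs meeting $[s_0-2]$. So the total rank is at most
$$O(m^2+ms)+\binom s2-\binom{s-s_0}2 .$$
This contradicts Lemma 5. ∎

*Proof of Lemma 4.* Fix a generic core. Its columns are independent by Lemma 3(b). Define the *jet* of $f$ at a light class $a$ by
$$j_a(f)=\Big(f(a),\ \Big(\frac1{\pi_c}\frac{\partial f(a)}{\partial P_{ac}}\Big)_{c},\ \frac1{\pi_a}\frac{\partial f(a)}{\partial P_{aa}}\Big)\in\mathbb C^{m+2},$$
evaluated at zero light weights. It depends only on $C$ and $u_a$. Its last $m+1$ entries obey the Leibniz rule.

If $x\ne a$, every monomial of $f(x)$ containing $P_{ac}$ is divisible by $\pi_a$, and every monomial containing $P_{aa}$ is divisible by $\pi_a^2$. So the operators defining the vertex columns of $a$ create no poles in $f(x)$.

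Suppose $f_1$ and $f_2$ vanish on the core. Apply the Leibniz rule to
$$\langle f_1f_2f_3\rangle=\sum_x\pi_xf_1(x)f_2(x)f_3(x).$$
Terms with $x$ in the core contribute nothing, since they have two vanishing factors. Therefore the row of $\langle f_1f_2f_3\rangle$ is zero in the core columns and equals $j_a(f_1f_2f_3)$ in the vertex columns of $a$.

By Lemma 3, choose $e_c\in\mathcal R_k$ giving the indicators of the core classes. Also choose $f_2\in\mathcal R_k$ that vanishes on the core and has $f_2(u)\not\equiv0$. Then
$$j_a(1)=(1,0,0),\qquad j_a(Ae_c)=(*,\mathbf e_c,*),\qquad j_a(Af_2)=(0,0,f_2(u_a)),$$
where $\mathbf e_c$ is a standard basis vector. These jets span $\mathbb C^{m+2}$ whenever $f_2(u_a)\ne0$.

Choose $u_1,u_2,\dots$ in turn. With $k'=\lfloor4n/5\rfloor$ we have
$$g_{k'}=2^{(0.32-o(1))n^2}>m+s(m+2).$$
So by Lemma 3(a), some $f_1\in\mathcal R_{k'}$ vanishes on the core, has zero jet at the light classes $1,\dots,a-1$, and has $f_1(u)\not\equiv0$. Choose $u_a$ with $f_1(u_a)f_2(u_a)\ne0$. Multiplication by $f_1f_2$ is then invertible on jets at $a$.

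Let $f_3$ range over $1$, the $Ae_c$ and $Af_2$. The rows $\langle f_1f_2f_3\rangle$ use at most $k'+2k+2\le n$ vertices. They vanish in the core columns and in the vertex columns of $1,\dots,a-1$, and they have rank $m+2$ in the vertex columns of $a$. This block triangular structure proves the lemma. ∎

### 3.3 Proof of Lemma 5

We build a core for which almost every pair of light classes detects its own $n$-vertex graph. Each class of the pair specifies half of the adjacency matrix.

**Step 1: good graphs.** Put $h=\lfloor n^{1/3}\rfloor$, $S=[\ell+h^2]$ and $M=S\setminus[\ell]$. Write $i\equiv j$ for congruence modulo $h$. Call a canonical graph *good* if:

1. $M$ contains an edge;
2. for all distinct $p,p'\in M$ and all $j\notin S$, some $i\in M$ with $i\equiv j$ is adjacent to $p$, $p'$ and $j$.

In a uniformly random graph, these conditions fail with probability at most
$$2^{-\binom{h^2}2}+n^3(7/8)^{h-2}=o(n^{-\ell}).$$
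They involve only pairs disjoint from $[\ell]$. So they are independent of the event that the sets $N(j)\cap[\ell]$ increase strictly, which has probability at most $1/(n-\ell)!\le n^\ell/n!$. Hence only $o(g_n)$ canonical graphs are not good.

**Step 2: squares.** Partition the pairs of $[n]$ into sets $E_1,E_2$ of size at most $n^2/4$. Write each graph as $x\cup y$ with $x\subseteq E_1$ and $y\subseteq E_2$. Its *profile* consists of its edges meeting $S$ and the degree sequences of $x$ and of $y$.

There are $2^{O(n^{5/3})}$ profiles, and goodness depends only on the profile. The graphs with a given profile form a product set $\mathcal X\times\mathcal Y$.

Let $r=\lfloor2^{n^2/4-n^{7/4}}\rfloor$. Cut each good product set into $r\times r$ product sets, called *squares*. This discards at most $2r2^{n^2/4}$ graphs per profile, and so $o(g_n)$ graphs in total. The number of squares is
$$R\sim g_n/r^2=2^{(2+o(1))n^{7/4}}.$$

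Let $B$ be maximal with $\binom B2\le R$. Take $B$ groups of $r$ light classes, so that $s=Br\sim\sqrt{2g_n}$. Assign a different square to each pair of groups, and identify the two groups with its two sides.

Each pair $a,b$ of light classes in different groups now names a good graph $G_{ab}$. These graphs are pairwise non-isomorphic, and $(1-o(1))\binom s2$ of them are 3-connected.

**Step 3: the core.** The core has one piece for each assigned square, with zero connections between pieces.

Fix a square. Its graphs share their degrees $d_1,\dots,d_n$ and their edges meeting $S$. Choose one such edge $pp'$ inside $M$, and put $I=[n]\setminus\{p,p'\}$. Let $L_i$ be the set of pairs with an endpoint congruent to $i$.

The classes of the piece are the tuples $(z,i,\sigma,\zeta)$ with
$$z\in\{\pm1\}^I,\qquad i\in I,\qquad\sigma=G\cap L_i\text{ for some }G\text{ in the square},\qquad\zeta^n=1.$$
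We call $i$ the *label* and $\sigma$ the *state*. The weight of this class is $\gamma_zz_i\zeta^{-d_i}$, where $\gamma_z$ is a fixed complex number with $\gamma_z^{\,n-2}=\prod_{j\in I}z_j$.

The nonzero connections involving this piece are as follows.

- Classes $(z,i,\sigma,\zeta)$ and $(z,j,\tau,\zeta')$ have connection $\zeta\zeta'$ if $ij\in\sigma\cap\tau$ and, in case $i\equiv j$, also $\sigma=\tau$.
- The light class identified with $x$ on the first side has connection $\zeta$ to $(z,i,\sigma,\zeta)$ if $ip\in\sigma$ and $\sigma\cap E_1=x\cap L_i$.
- The light class identified with $y$ on the second side has connection $\zeta$ to $(z,i,\sigma,\zeta)$ if $ip'\in\sigma$ and $\sigma\cap E_2=y\cap L_i$.

Since $|L_i|=O(n^{5/3})$, the core has at most $R\,2^{O(n^{5/3})}\le m$ classes. Pad it with classes of weight zero.

**Step 4: evaluation.** Let $F$ be 3-connected with $n$ vertices, and let $a,b$ lie in different groups. We claim that $\Phi_F(a,b)\ne0$ exactly when $F\cong G_{ab}$.

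Consider a nonzero term of (3). Since $F-v-v'$ is connected, it is mapped into a single piece, with a single $z$. Both $v$ and $v'$ have neighbours in it, so this piece belongs to the square of $a,b$.

Let $\lambda(w)$ be the label given to $w$. Summing over $z$ gives the factor
$$\sum_z\prod_{i\in I}z_i^{1+|\lambda^{-1}(i)|}.$$
It vanishes unless every label is used an odd number of times. As there are exactly $|I|$ vertices, $\lambda$ must be a bijection. Summing over the roots of unity then gives zero unless $\deg_Fw=d_{\lambda(w)}$ for all $w\ne v,v'$. Each surviving choice of labels and states contributes $(2n)^{n-2}>0$.

Fix a surviving choice. Identify $V(F)$ with $[n]$ using $\lambda$, with $v=p$ and $v'=p'$. Let $\sigma_i$ be the state of $i\in I$.

Every edge of $F$ at $i$ lies in $\sigma_i$, and both $F$ and $\sigma_i$ have $d_i$ edges at $i$. So they agree on all pairs containing $i$. In particular, $F$ agrees with $G_{ab}$ on all pairs meeting $S$.

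For $j\notin S$, take $i$ from condition 2. The edges $ip$ and $ip'$ force $\sigma_i=G_{ab}\cap L_i$. The edge $ij$ forces $\sigma_j=\sigma_i$. So $F$ agrees with $G_{ab}$ on all pairs containing $j$, and hence $F=G_{ab}$.

Conversely, an isomorphism $F\to G_{ab}$ gives a surviving choice. This proves the claim.

The 3-connected graphs $G_{ab}$ and their pair columns therefore form a nonsingular diagonal submatrix of order $(1-o(1))\binom s2$. ∎

### 3.4 Proof of Theorem 1(c)

Let $n=n_{\rm loc}$, and let $\theta$ be a real parameter at which $J_n$ has full column rank. The derivative $\partial t_F/\partial\pi_a$ is the value at $a$ of the sum of all rootings of $F$. So $\mathcal R_{n-1}$ contains real elements $e_a$ giving the indicators of the classes.

Let a graphon $W'$ share the densities of $\theta$ on at most $4n$ vertices. In $W'$ we then have
$$\langle(e_a^2-e_a)^2\rangle=0,\qquad\Big\langle\Big(1-\sum_ae_a\Big)^2\Big\rangle=0,\qquad\langle e_a\rangle=\pi_a,\qquad\langle e_aAe_b\rangle=\pi_a\pi_bP_{ab}.$$
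Thus the $e_a$ define a partition of $[0,1]$. Averaging $W'$ over its blocks gives a step graphon $W$ representing $\theta$.

The quantity $t_{C_4}^{1/4}$ is the Schatten 4-norm of the associated operator. This norm is strictly convex and does not increase under block averaging. Since $\|W'\|=\|W\|$, having $W'\ne W$ would give $\|W\|\le\|(W+W')/2\|<\|W\|$. So $W'=W$. ∎

## 4. The upper bound in Theorem 2

### 4.1 Separating the class weights

The main step concerns models with the same matrix $P$ and different weights.

**Proposition 6.** *Let $G\le S_Q$ be the group of permutations preserving a matrix $P$. Suppose $\pi,\pi'\in\mathbb R^Q$ lie in different $G$-orbits. Then some polynomial of degree $O(Q^{7/4}\log^2Q)$ restricts on $G\pi\cup G\pi'$ to the indicator of a nonempty subset of one of the two orbits.*

*Proof.* If $\pi$ and $\pi'$ have different multisets of entries, an affine function of an elementary symmetric polynomial suffices. So assume the multisets agree. Put $t=\lceil Q^{1/2}\rceil$ and $s=\lceil Q^{1/4}\rceil$. Subscripts on groups denote pointwise stabilisers.

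**Step 1: a sparse graph.** This step is a form of Zemlyachenko's valence reduction [13].

Start with $B=\emptyset$. Whenever some $z$ satisfies $|G_{B\cup\{z\}}x|\le|G_Bx|/2$ for more than $t$ points $x$, add $z$ to $B$. Each addition lowers $\sum_x\log_2|G_Bx|$ by more than $t$. So the process stops with $|B|\le Q\log_2Q/t$. Put $K=G_B$.

Write $x\sim z$ if $|K_zx|\le|Kx|/2$. Equivalently, the $K$-orbit of $(x,z)$ fills at most half of $Kx\times Kz$. This defines a symmetric $K$-invariant graph on $[Q]$, with loops allowed, in which every point has at most $t$ neighbours.

If $x\sim z$, then $K_zx$ consists of neighbours of $z$, so $|K_zx|\le t$. For all $x,y,z$ we also have
$$|K_yx|\le|K_yz|\,|K_zx|.\tag{4}$$
Call a component of this graph *small* if it has fewer than $s$ points, and *large* otherwise.

*Claim A. A permutation $\gamma$ that agrees on each component with some element of $K$ belongs to $G$.*

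Such a $\gamma$ permutes the components and preserves $P$ within each one. Let $x,y$ lie in different components. Then the orbits of $(x,y)$ and $(\gamma x,\gamma y)$ each fill more than half of $Kx\times Ky$. So they coincide, and $P_{xy}=P_{\gamma x,\gamma y}$.

*Claim B. If $x$ lies in a large component, then $|Kx|<2st$ or $x$ has at least $s$ neighbours.*

Suppose that $|Kx|\ge2st$ and that $x$, and hence each point of $Kx$, has fewer than $s$ neighbours. Let $z\sim x$.

Every $y\in K_zx$ is adjacent to $z$, so (4) gives $|K_yx|\le st$ and thus $y\sim x$. Therefore $|K_zx|<s$. If $z'\sim z$, then (4) now gives $|K_{z'}x|\le ts$, so $z'\sim x$.

Since $x\sim x$, the whole component of $x$ consists of neighbours of $x$. It is therefore small, a contradiction.

By random sampling, some $B'\supseteq B$ with $|B'|=O(Q\log Q/s)$ meets every neighbourhood of size at least $s$. Put $K'=G_{B'}$. By Claim B, $|K'x|\le2st$ for all $x$ in large components.

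We now shrink a nonempty set $U$, starting from $U=G\pi\cup G\pi'$. Suppose a polynomial of degree $e$ takes $v$ values on $U$. By Lagrange interpolation, each of its level sets in $U$ has an indicator of degree at most $e(v-1)$. We may replace $U$ by a level set at that *cost*. The product of the indicators used will be the required polynomial, so we must bound the total cost.

**Step 2: large components.** Make the coordinates in large components constant on $U$, one at a time.

If a coordinate takes at most $4st$ values, choose any of them, at cost at most $4st$. Otherwise, recall that it takes at most $2st$ values on each $K'$-orbit. So some value occurs in at most half of the $K'$-orbits meeting $U$. Choose that value, at cost at most $Q$.

Initially there are at most $2Q^{|B'|}$ such orbits. So the total cost is at most
$$4stQ+Q\log_2(2Q^{|B'|})=O(Q^{7/4}\log^2Q).$$

**Step 3: small components.** A *type* is a $K$-orbit of pairs $(C,\omega)$, where $C$ is a small component and $\omega$ maps $C$ to the set of entries of $\pi$. For $u\in U$, let $c_\tau(u)$ count the components $C$ with $(C,u|_C)\in\tau$.

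Suppose some $c_\tau$ is nonconstant on $U$. Let $\Lambda$ be the set of values used by the types with nonconstant counts. Choose a value in $\Lambda$ whose multiplicity $\mu$ in $\pi$ is least. Choose a type $\tau$ with nonconstant count that uses this value. Then
$$|\Lambda|\le Q/\mu,\qquad0\le c_\tau\le\mu .$$

Let $L_\lambda$, $\lambda\in\Lambda$, be the Lagrange basis polynomials on $\Lambda$, and put
$$f(u)=\sum_{(C,\omega)\in\tau}\ \prod_{x\in C}L_{\omega(x)}(u_x).$$
The contribution of a component $C$ depends only on the type of $(C,u|_C)$. It is 1 for $\tau$, and 0 for every other type with values in $\Lambda$. All remaining types have constant counts.

So $f-c_\tau$ is constant on $U$. Since $\deg f\le sQ/\mu$, passing to a level set of $c_\tau$ costs at most $sQ$.

As $c_\tau$ is $K$-invariant and nonconstant, we can choose a level set that at least halves the number of $K$-orbits meeting $U$. After at most $\log_2(2Q^{|B|})$ rounds, all counts are constant. The total cost is
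$$O(sQ^2\log^2Q/t)=O(Q^{7/4}\log^2Q).$$

Any two vectors in the final set $U$ agree on the large components and have the same type counts. By Claim A they lie in the same $G$-orbit. ∎

### 4.2 Determinants

Merge classes with equal rows, so that the rows of $P$ are distinct. We still write $Q$ for their number.

Given a graphon $W$ and a list $f_1,\dots,f_r$ of multilinear monomials in $r$ variables, define for $r$-tuples $X,Y$
$$D(X;Y)=\det\big[f_i(W(x_1,y_j),\dots,W(x_r,y_j))\big]_{i,j\le r}.$$
By the *number of rows* of $W$ we mean the size of the support of the random element $W(\cdot,y)$ of $L^2$. If this number is finite, $W$ is a block model with that many classes and distinct rows.

**Lemma 7.** *$W$ has at least $r$ rows if and only if, for some list of monomials, $D$ is not almost everywhere zero.*

*Proof.* With fewer than $r$ rows, two columns of the determinant almost surely agree.

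Otherwise, for a set of $Y$ of positive measure, the functions $W(\cdot,y_j)$ are distinct in $L^2$. Fix such a $Y$, and put $u_x=(W(x,y_j))_j\in\mathbb R^r$.

A proper subspace $V\subset\mathbb R^r$ containing $(1,\dots,1)$ cannot be stable under coordinatewise multiplication by almost every $u_x$. Indeed, those vectors separate the coordinates and so generate the algebra $\mathbb R^r$. Thus $V+u_xV\ne V$ for a set of $x$ of positive measure.

Choosing $x_1,x_2,\dots$ in turn, we find that the multilinear monomials in $u_{x_1},\dots,u_{x_r}$ span $\mathbb R^r$ with positive probability. There are only finitely many lists, so one of them works. ∎

The kernel $D$ vanishes almost everywhere exactly when
$$\mathbb E\,D(X;Y)D(X';Y)D(X;Y')D(X';Y')=0 .$$
This expectation is a combination of densities of simple graphs on $4r$ vertices.

Apply this with $r=Q$ and $r=Q+1$. Any graphon sharing the densities of $\theta$ on at most $4Q+4$ vertices is a $Q$-class model $\theta'=(\pi',P')$. Moreover, a single list with $r=Q$ gives $D\not\equiv0$ in both models. Fix this list.

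In either model, put $D_0(X)=D(X;(1,\dots,Q))$. Then
$$D(X;Y)=\begin{cases}\operatorname{sgn}(Y)D_0(X)&\text{if $Y$ is a permutation of }[Q],\\0&\text{otherwise.}\end{cases}\tag{5}$$

### 4.3 A distinguishing test

Assume $\theta'$ is not a relabelling of $\theta$. A *test* on $N$ nodes with independent random classes $z_1,\dots,z_N$ is a multilinear polynomial in the connections $P_{z_iz_j}$, $i<j$. Its expectation is a linear combination of $N$-vertex densities.

We construct a test whose expectation is positive in one model and zero in the other. As in [8], it uses $Q$ groups of nodes, one for each class. Take groups $Z_1,\dots,Z_Q$ of $\lceil4\sqrt Q\rceil$ nodes each. Also fix $X^*\in[Q]^Q$ with $D_0(X^*)\ne0$ in $\theta$, and for each $i$ add a node $z_i^*$ to the group $Z_{x_i^*}$. The groups contain $m=O(Q^{3/2})$ nodes in total.

**Aligning the groups.** Put $b=6\lceil\sqrt m\rceil$. Take new $Q$-tuples of nodes $X_1,\dots,X_b,Y_1,\dots,Y_b$, and start from the product
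$$\prod_{i,j\le b}D(X_i;Y_j).$$

Link consecutive nodes within each group, and split these links into two matchings. Assign to each link $zz'$ two cells $(i,j),(i',j)$ in a common column, using no cell twice. Use rows in $[1,b/3]$ for the first matching and rows in $(b/3,2b/3]$ for the second. There is room because $b^2/6\ge m$.

Replace the factors of these two cells by
$$\sum_{l=1}^QD(X_i;Y_j[l\to z])\,D(X_{i'};Y_j[l\to z']),$$
where $[l\to z]$ replaces the $l$th entry by $z$. If the classes of $Y_j$ form a permutation, then by (5) this multiplies the original two factors by the indicator that $z$ and $z'$ have the same class.

Finally, multiply by $D(X_b;Z)D(X_b;Z')$, where $Z$ and $Z'$ list the first and second nodes of the groups. The result is multilinear, and it uses no pair of nodes inside $\bigcup Z_i$.

Row $b$ is unmodified, so the product vanishes unless every $Y_j$ is a permutation. In that case it equals $D_0(X_b)^2\prod_iD_0(X_i)^b$ times the indicator of the event

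> there is a permutation $\phi$ such that, for every $i$, all nodes of $Z_i$ have class $\phi(i)$.

Since $b$ is even, averaging over the $X_i$ and $Y_j$ leaves, in either model, a positive constant times this indicator. So far we have used $m+2bQ=O(Q^{7/4})$ nodes.

**Fixing the matrix.** Write $P^\phi=(P_{\phi(i)\phi(j)})$. We construct a polynomial $p$ in the entries of a symmetric matrix. It has $p(P)=1$ and vanishes on all other matrices of the form $P^\phi$ or $P'^\phi$. A similar row-by-row interpolation appears in [10].

The rows of these matrices have at most $2Q$ different multisets of entries. For each $i$, exclude each incorrect multiset for row $i$ by one factor that is affine in an elementary symmetric function of that row. Each entry then has at most $Q$ possible values, and we interpolate on it.

The resulting $p$ has degree at most $5Q$ in each entry. There are at least $5Q$ pairs of nodes inside each group and between any two groups. So each monomial of $p$ can be written using distinct pairs of nodes, and we may multiply the test by $p$.

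If no $P'^\phi$ equals $P$, the expectation is now positive in $\theta$ and zero in $\theta'$, and we are done. Otherwise, relabel so that $P'=P$. The test then restricts $\phi$ to the group $G$ of Proposition 6, and $\pi'\notin G\pi$.

**Reading the weights.** Since $D_0(X^*)\ne0$, there are multilinear polynomials $h_i$ with
$$h_i(P_{x_1^*y},\dots,P_{x_Q^*y})=\mathbf 1[y=i].$$
Apply $h_i$ to the connections between a fresh node and $z_1^*,\dots,z_Q^*$. For $\phi\in G$, the average over the fresh node is the weight of class $\phi(i)$.

Let $f$ be the polynomial of Proposition 6. Using $\deg f$ fresh nodes, we can thus multiply the conditional expectation of the test by $f(\pi\circ\phi)$ in the first model, and by $f(\pi'\circ\phi)$ in the second. The expectation is then positive in one model and zero in the other.

The test has $O(Q^{7/4}\log^2Q)$ nodes, which proves the upper bound. ∎

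The argument also recovers a known fact [11] that we need below: two models with distinct rows and the same densities differ by a relabelling.

## 5. The lower bound in Theorem 2

We hide one parity bit in the class weights so that no polynomial of low degree can read it. Fix integers $k\ge2$, $h\ge1$ and $s\ge k!\,2^k$.

### 5.1 The weights

Take the complete $k$-ary tree of depth $h$, and call its vertices *sites*. Attach $s$ further children, called *atoms*, to each leaf site. Let $\Gamma$ be the automorphism group of the resulting rooted tree.

Let $T_j$ be the Chebyshev polynomial of degree $j$. For $x\in(-1,1)$, the equation $T_j(y)=x$ has $j$ distinct solutions in $(-1,1)$. A *labelling* $x$ gives the root the label 0. It gives the $j$ children of each site $v$, where $j=k$ or $s$, the solutions of $T_j(y)=x_v$ in some order. The group $\Gamma$ acts transitively on labellings.

Fix an order on the children of each site, and let $\Delta(y_1,\dots,y_k)=\prod_{i<j}(y_j-y_i)$. For a site $v$, define the polynomial
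$$V_v=\prod_w\Delta(x_{w_1},\dots,x_{w_k}),$$
where $w$ runs over the non-leaf sites in the subtree rooted at $v$, and $w_1,\dots,w_k$ are the children of $w$. Put $V=V_{\rm root}$.

Each $\gamma\in\Gamma$ sends $V_v$ to $\pm V_{\gamma v}$, and swapping two children of the root changes the sign of $V$ for a suitable choice of the swap. So on labellings, $V$ takes two opposite nonzero values equally often.

The next lemma is an instance of the Euler–Jacobi formula. We prove it directly.

**Lemma 8.** *If $f$ is a polynomial in the atom labels of degree less than $L=hsk^h(k-1)/2$, then $\sum_xf(x)/V(x)=0$, where the sum is over all labellings.*

*Proof.* Among the elementary symmetric functions of the roots of $T_j(y)-x$, only the $j$th depends on $x$, and it is affine in $x$. So a symmetric polynomial of degree $e$ in these roots is a polynomial in $x$ of degree at most $e/j$.

Give the atom labels weight 1, and give $x_v$ weight $|v|$, the number of atoms below $v$. Sum over the orders of the children, one site at a time, from the bottom up. Each summation replaces the children's variables by $x_v$.

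At a leaf site, the weighted degree does not increase. At a non-leaf site we form $\sum_\sigma g(y_\sigma)/\Delta(y_\sigma)$, where $g$ is the current polynomial. This is a symmetric polynomial in $y$ whose degree is lower by at least $\binom k2$. The weighted degree therefore drops by at least $\binom k2|v|/k=(k-1)|v|/2$.

Each of the $h$ levels contributes a drop of $(k-1)sk^h/2$. The total drop is $L$, so the result is zero. ∎

### 5.2 The matrix

We build a matrix that remembers the sign of $V$, using parity gadgets in the spirit of Cai, Fürer and Immerman [5]. There are three kinds of classes:

- the atoms;
- the *signs* $(v,\eta)$, where $v$ is a site and $\eta$ is one of the two polynomials $\pm V_v$;
- the *tuples* $((v_1,\eta_1),\dots,(v_k,\eta_k))$ of signs, where $v_1,\dots,v_k$ are the children of a non-leaf site $v$, in any order.

There are at most $(s+4+k!2^k)k^h\le3sk^h$ classes. Colour the pairs of distinct classes as follows.

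- An atom of the leaf $v$ has colour $+$ with $(v,1)$ and colour $-$ with $(v,-1)$.
- A tuple has colour $i$ with its $i$th entry. It has colour $0$ with the sign $(v,\Delta(x_{v_1},\dots,x_{v_k})\eta_1\cdots\eta_k)$.
- All other pairs get one further colour.

Colour the diagonal with new colours recording the kind and depth of each class. Give the sign $({\rm root},V)$ a diagonal colour of its own. Replace the colours by distinct numbers in $(0,1)$ to obtain $P$.

The rows of $P$ are distinct, because diagonal values never occur off the diagonal. The group $\Gamma$ acts on the classes, and every element that fixes the polynomial $V$ preserves $P$.

Given a labelling $x$, give each atom $a$ weight $2+x_a$ and every other class weight 1. Divide by the total weight, which does not depend on $x$. Call the resulting model $\theta_x$.

**Small graphs do not see the sign.** If $V(x)=V(x')$, an element of $\Gamma$ taking $x$ to $x'$ fixes $V$. So $\theta_x$ and $\theta_{x'}$ differ by a relabelling. Thus $t_F(\theta_x)$ depends only on the sign of $V(x)$.

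This density is a polynomial in the atom labels whose degree is at most the number of vertices of $F$. By Lemma 8, its two values agree whenever $F$ has fewer than $L$ vertices.

**The model determines the sign.** For each sign $(v,\eta)$, we recover the pair of numbers $(x_v,\eta(x))$ from $\theta_x$ without using the names of the classes.

At a leaf, take any atom joined to the sign by colour $+$ or $-$. Its weight gives its label, and applying $T_s$ gives $x_v$. The colour gives $\eta$.

At a non-leaf site, take any tuple joined to the sign by colour 0. By induction we know the pairs $(y_i,\eta_i(x))$ of its entries. The required pair is
$$\Big(T_k(y_1),\ \Delta(y_1,\dots,y_k)\prod_i\eta_i(x)\Big).$$

At the distinguished sign this recovers $V(x)$. So models with opposite values of $V$ are not relabellings of each other. Their rows are distinct, so they differ in some density.

### 5.3 Choice of parameters

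For large $Q$, take
$$k=\Big\lfloor\frac{\log Q}{4\log\log Q}\Big\rfloor,\qquad h=\Big\lfloor\frac{\log Q}{2\log k}\Big\rfloor,\qquad s=\Big\lfloor\frac Q{3k^h}\Big\rfloor .$$
Then $k!2^k\le Q^{1/4}\le s$. Pad to exactly $Q$ classes by adding classes of weight 1, before normalisation, each with a new diagonal colour. This affects neither argument. Hence
$$n_{\rm all}(Q)\ge L=\Omega(Qhk)=\Omega\Big(Q\Big(\frac{\log Q}{\log\log Q}\Big)^2\Big).\qquad∎$$
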